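# Quantitative homogenization with infinitely many scales via triangular systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Shen, Xu and Zhuge on elliptic equations with infinitely many periodic scales. The difference quotient of the solutions for two coefficient matrices solves a triangular elliptic system, and forming this system commutes with reiterated homogenization. This reduces the optimal $L^2$ convergence rate to the classical estimate for one scale. The interior and boundary Lipschitz estimates then follow from a single iteration, which does not require the first scale to be small.

## 1. Introduction

### 1.1. Motivations

We consider the Dirichlet problem
$$
-\operatorname{div}(A^\varepsilon\nabla u_\varepsilon)=f\ \text{ in }\Omega,\qquad u_\varepsilon=g\ \text{ on }\partial\Omega,\tag{1.1}
$$
where $A^\varepsilon$ oscillates periodically at each of the scales $1=\varepsilon_0>\varepsilon_1>\varepsilon_2>\cdots\to0$.

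The qualitative theory of reiterated homogenization goes back to [BLP78, AB96]. For finitely many scales, Niu, Shen and Xu [NSX20] obtained convergence rates and Lipschitz estimates. The recent paper [NWXZ26] removes the separation of scales from the interior Lipschitz estimate. The constants in these estimates depend on the number of scales.

Shen, Xu and Zhuge [SXZ26] developed a quantitative theory for infinitely many scales, motivated by fractal media and turbulent diffusion. For the convergence rate, they refine the one-scale estimate so that it records the amplitude of the oscillating part. They then control the derivatives of that part through a nonlinear backward recursion. For the Lipschitz estimate, they iterate between two consecutive scales and then iterate again over the scales. Our purpose is to prove their four main theorems with no refined estimate, no recursion, and only one iteration.

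### 1.2. Set-ups and main results

For $n\ge0$, let $B_n(y_0,\dots,y_n)$ be a continuous matrix function on $\Omega\times\mathbb T^{dn}$. Put
$$
A_n=\sum_{k=0}^nB_k,\qquad A_n^\varepsilon(x)=A_n\Big(x,\frac x{\varepsilon_1},\dots,\frac x{\varepsilon_n}\Big),\qquad A^\varepsilon=\lim_{n\to\infty}A_n^\varepsilon .
$$
Throughout the paper we assume, for some $\mu\in(0,1]$, that
$$
A_n\xi\cdot\xi\ge\mu|\xi|^2\ \text{ for all }n\text{ and }\xi,\qquad \sum_{n\ge0}\|B_n\|_\infty\le\mu^{-1}.\tag{1.2}
$$
Let $\widehat A_n$ be the reiterated homogenized matrix of $A_n$, and let $\widehat A=\lim_n\widehat A_n$ (see Section 2). The solutions of (1.1) with coefficients $A_n^\varepsilon$, $\widehat A_n$ and $\widehat A$ are denoted by $u_{n,\varepsilon}$, $u_{n,0}$ and $u_0$. Finally, set
$$
t_k=\varepsilon_k/\varepsilon_{k-1},\qquad \mathcal E=\sup_{k\ge1}t_k .
$$

**Theorem 1.1.** *Let $\Omega$ be a bounded Lipschitz domain, $f\in H^{-1}(\Omega)$ and $g\in H^{1/2}(\partial\Omega)$. If $t_k\to0$ for each fixed $k$, then $u_\varepsilon\rightharpoonup u_0$ in $H^1(\Omega)$ and $A^\varepsilon\nabla u_\varepsilon\rightharpoonup\widehat A\nabla u_0$ in $L^2(\Omega)$. In particular, $A^\varepsilon$ $H$-converges to $\widehat A$ in the class $\mathcal M(\mu,\mu^{-3})$ of Section 2.1.*

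For the quantitative results we also assume that
$$
|B_n|\le\delta_n,\quad\text{and } B_n\text{ is }\delta_n\text{-Lipschitz in each of }y_0,\dots,y_n,\tag{1.3}
$$
where $[\delta]_0:=\sum_{n\ge0}\delta_n<\infty$. For $\alpha>0$ we write $[\delta]_\alpha=\sum_{n\ge1}n^\alpha\delta_n$. In [SXZ26] the bound is imposed on $\nabla_{y_j}B_n$. On a Lipschitz domain this is equivalent to (1.3), up to a factor depending on the domain.

**Theorem 1.2.** *Let $\Omega$ be a bounded $C^{1,1}$ domain and assume (1.3). Then*
$$
\|u_\varepsilon-u_0\|_{L^2(\Omega)}\le C(1+[\delta]_0)\sum_{n\ge1}\delta_n\min\{1,n\mathcal E\}\,\big(\|f\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\big),
$$
*where $C=C(d,\mu,\Omega)$.*

**Remark 1.3.** The sum is at most $[\delta]_1\mathcal E$. This gives [SXZ26, Theorem 1.2] with $\Lambda=1+[\delta]_0$. The constant $\Lambda$ obtained there is exponential in $[\delta]_1$.

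The Lipschitz estimates use the scale-separation condition of [SXZ26]: for some $N\ge1$,
$$
t_k^N\le t_i\qquad\text{whenever }k>i\ge1.\tag{1.4}
$$

**Theorem 1.4.** *Assume (1.3), (1.4) and $[\delta]_{1+\rho}<\infty$ for some $\rho>0$. Let $-\operatorname{div}(A^\varepsilon\nabla u_\varepsilon)=f$ in $D_R=B(0,R)$, where $R\le1$ and $f\in L^p(D_R)$ with $d<p<\infty$. Then*
$$
\|\nabla u_\varepsilon\|_{L^\infty(D_{R/2})}\le C\Big\{\Big(\frac1{|D_R|}\int_{D_R}|\nabla u_\varepsilon|^2\Big)^{1/2}+R\Big(\frac1{|D_R|}\int_{D_R}|f|^p\Big)^{1/p}\Big\},\tag{1.5}
$$
*where $C$ depends on $d,\mu,p,\rho,[\delta]_0,[\delta]_{1+\rho}$ and $N$. There is $\nu=\nu(\mu,\rho,N)>0$ such that $C$ is independent of $N$ when $\varepsilon_1\le\nu$.*

For the boundary estimate, let $\Omega=\{x_d>\psi(x')\}$ in some orthonormal coordinates, where $\psi(0)=0$ and $\|\nabla\psi\|_\infty+[\nabla\psi]_{C^{0,\gamma}}\le L_0$. Put $D_R=\Omega\cap B(0,R)$ and $\Delta_R=\partial\Omega\cap B(0,R)$, and set
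$$
\|g\|_{C^{1,\gamma}(\Delta_R)}=\|g\|_\infty+R\|\nabla_{\tan}g\|_\infty+R^{1+\gamma}[\nabla_{\tan}g]_{C^{0,\gamma}} .
$$

**Theorem 1.5.** *Theorem 1.4 remains true for this $D_R$ and for solutions with $u_\varepsilon=g$ on $\Delta_R$, provided $R^{-1}\|g\|_{C^{1,\gamma}(\Delta_R)}$ is added inside the braces in (1.5). The constants $C$ and $\nu$ also depend on $\gamma$ and $L_0$.*

**Remark 1.6.** Theorems 1.5 and 1.6 of [SXZ26] are the case $\varepsilon_1\le\nu$. Our statements also cover the example left open in [SXZ26, Remark 4.14], in which arbitrarily many ratios equal to $e^{-1}$ are followed by ratios equal to $\tau\ll1$. That example satisfies (1.4) with $N=1$.

### 1.3. Key ideas in the proofs

**Quantitative convergence rates.** Let $e_n=u_{n,\varepsilon}-u_{n,0}$. Homogenizing one scale at a time gives $\|e_n\|_{L^2}\lesssim n\mathcal E$, which is useless as $n\to\infty$. We apply this same bound to a different problem. With $\kappa=\delta_n/\mu$, the pair $\big(u_{n-1,\varepsilon},(u_{n,\varepsilon}-u_{n-1,\varepsilon})/\kappa\big)$ solves the system with coefficient matrix
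$$
\begin{pmatrix}A_{n-1}&0\\ B_n/\kappa&A_n\end{pmatrix}.
$$
This matrix is elliptic and Lipschitz uniformly in $n$. Its homogenized solution is the corresponding pair built from $u_{n-1,0}$ and $u_{n,0}$. The second component therefore gives $\|e_n-e_{n-1}\|_{L^2}\lesssim\delta_n\,n\mathcal E$, and we sum over $n$.

Triangular matrices are a familiar way to compute difference quotients of matrix functions; see [H08, Chapter 3] and [KV14]. We have not seen them used in this way for homogenization errors. The one-scale estimate is essentially [NSX20, Lemmas 3.2 and 4.1], and rests on Steklov averaging and duality (cf. [ZP05, Su13]). We prove it in the form we need.

**Uniform Lipschitz estimates.** In a ball of radius $r$, we freeze the variables that oscillate at scales at least $r$ and homogenize all the others. This approximates $u_\varepsilon$ by a solution of an equation with constant coefficients, and the errors are summable over geometric sequences of radii.

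Deducing a Lipschitz bound from such approximations is the method of [AS16, S17]. An interior criterion that allows the constant matrix to vary with $r$ is given in [NWXZ26, Proposition 2.2]. In our version, the approximation found at one radius is the comparison function at the next. This treats interior and boundary points together.

Section 2 introduces the triangular system and proves Theorem 1.1. Sections 3 and 4 prove the convergence rate and the Lipschitz estimates. No result of [SXZ26] is used.

From now on, unknown functions take values in $\mathbb R^m$ and matrices act on $\mathbb R^{m\times d}$, so Theorems 1.2, 1.4 and 1.5 are proved for systems as well. The constants $C$ depend on $d,m,\mu$ and on the parameters named in each statement. They never depend on $n$ or on the scales.

## 2. Qualitative homogenization

### 2.1. Reiterated homogenization

A matrix function $a$ is *$\mu$-elliptic* if $a\xi\cdot\xi\ge\mu|\xi|^2$ and $|a|\le\mu^{-1}$. It belongs to $\mathcal M(\alpha,\beta)$ if
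$$
a\xi\cdot\xi\ge\alpha|\xi|^2\quad\text{and}\quad a\xi\cdot\xi\ge\beta^{-1}|a\xi|^2\qquad\text{for all }\xi .
$$
Every $\mu$-elliptic matrix belongs to $\mathcal M(\mu,\mu^{-3})$, and $|a|\le\beta$ for $a\in\mathcal M(\alpha,\beta)$.

Let $a=a(y)\in\mathcal M(\alpha,\beta)$ be periodic. For each $\xi$ there is a unique field $p\in\xi+\nabla H^1(\mathbb T^d)$ with $\operatorname{div}(ap)=0$. The homogenized matrix is defined by $\widehat a\xi=\langle ap\rangle$, where $\langle\cdot\rangle$ is the mean over $\mathbb T^d$. We recall that $\widehat{a^*}=(\widehat a)^*$.

Given $A(y_0,\dots,y_n)$, put $A^{(n)}=A$, and obtain $A^{(k-1)}$ by homogenizing $A^{(k)}$ in $y_k$ with the other variables fixed. The reiterated homogenized matrix is $A^{(0)}$. Adding a variable on which $A$ does not depend leaves $A^{(0)}$ unchanged.

**Lemma 2.1.** *If $A\in\mathcal M(\alpha,\beta)$, then $A^{(k)}\in\mathcal M(\alpha,\beta)$ for every $k$.*

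*Proof.* It suffices to consider one step. Since $ap$ is orthogonal to gradients, $\widehat a\xi\cdot\xi=\langle ap\cdot p\rangle$. By Jensen's inequality, this is at least $\alpha\langle|p|^2\rangle\ge\alpha|\xi|^2$, and at least $\beta^{-1}\langle|ap|^2\rangle\ge\beta^{-1}|\widehat a\xi|^2$. ∎

### 2.2. Triangular systems and stability

For two matrices $a',a$ and a number $\kappa>0$, define the coefficient matrix of a system of $2m$ equations by
$$
[a',a]_\kappa=\begin{pmatrix}a'&0\\ (a-a')/\kappa&a\end{pmatrix}.
$$
It satisfies the identity
$$
[a',a]_\kappa\begin{pmatrix}p'\\ (p-p')/\kappa\end{pmatrix}=\begin{pmatrix}a'p'\\ (ap-a'p')/\kappa\end{pmatrix}.\tag{2.1}
$$

**Lemma 2.2.** *Let $A',A$ be $\mu$-elliptic functions of $(y_0,\dots,y_n)$ with $|A-A'|\le\mu\kappa$. Then $\mathcal A=[A',A]_\kappa$ is $(\mu/2)$-elliptic, and*
$$
\mathcal A^{(k)}=[A'^{(k)},A^{(k)}]_\kappa\qquad\text{for }0\le k\le n .
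$$

*Proof.* The off-diagonal block has norm at most $\mu$. Hence $|\mathcal A|\le2/\mu$, and the quadratic form of $\mathcal A$ at $(\xi,\zeta)$ is at least
$$
\mu\big(|\xi|^2+|\zeta|^2-|\xi||\zeta|\big)\ge\tfrac\mu2\big(|\xi|^2+|\zeta|^2\big).
$$
By Lemma 2.1, all the successive cell problems are uniquely solvable, so it suffices to consider one step.

Let $p',p$ solve the cell problems for $a',a$ with means $\xi',\xi$. The field $(p',(p-p')/\kappa)$ is a constant plus a periodic gradient, and by (2.1) its flux is divergence free. It therefore solves the cell problem for $[a',a]_\kappa$ with mean $(\xi',(\xi-\xi')/\kappa)$. Its mean flux is $(\widehat{a'}\xi',(\widehat a\xi-\widehat{a'}\xi')/\kappa)$. By (2.1) again, the homogenized matrix is $[\widehat{a'},\widehat a]_\kappa$. ∎

As a first consequence, we recover the stability of homogenized matrices (cf. [T09, Lemma 10.9]).

**Corollary 2.3.** *If $A',A$ are $\mu$-elliptic, then*
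$$
\|A^{(k)}-A'^{(k)}\|_\infty\le8\mu^{-4}\|A-A'\|_\infty .
$$
*If $A$ is $M$-Lipschitz in $y_j$, where $j\le k$, then $A^{(k)}$ is $8\mu^{-4}M$-Lipschitz in $y_j$.*

*Proof.* We may assume $A\ne A'$. Take $\kappa=\|A-A'\|_\infty/\mu$. By Lemmas 2.1 and 2.2, $\mathcal A^{(k)}$ is bounded by $(2/\mu)^3$. So is its off-diagonal block $(A^{(k)}-A'^{(k)})/\kappa$. For the second assertion, apply the first to $A$ with $y_j$ frozen at two different values. ∎

### 2.3. Qualitative homogenization theorem

By Corollary 2.3, $\|\widehat A_n-\widehat A_{n-1}\|_\infty\le C\|B_n\|_\infty$. Thus $\widehat A=\lim_n\widehat A_n$ exists and belongs to $\mathcal M(\mu,\mu^{-3})$, and
$$
\|A^\varepsilon-A_n^\varepsilon\|_\infty+\|\widehat A-\widehat A_n\|_\infty\le C\sum_{k>n}\|B_k\|_\infty .\tag{2.2}
$$

*Proof of Theorem 1.1.* We conclude by approximation, as in [SXZ26]. Fix $n$. The classical theorem for finitely many scales [BLP78, AB96] states that, when $t_1,\dots,t_n\to0$,
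$$
u_{n,\varepsilon}\rightharpoonup u_{n,0}\ \text{ in }H^1(\Omega),\qquad A_n^\varepsilon\nabla u_{n,\varepsilon}\rightharpoonup\widehat A_n\nabla u_{n,0}\ \text{ in }L^2(\Omega).
$$
By (2.2) and the energy estimate, $u_{n,\varepsilon}\to u_\varepsilon$ in $H^1$ uniformly in $\varepsilon$ as $n\to\infty$, and $u_{n,0}\to u_0$ in $H^1$. The fluxes converge in $L^2$ in the same way. Hence the limits in $n$ and $\varepsilon$ can be interchanged. ∎

## 3. Convergence rates

In this section $U$ is a bounded open set. We write $d_U=\operatorname{dist}(\cdot,\partial U)$ and $U_t=\{x\in U:d_U(x)<t\}$. The norms of $L^2(U)$ and $L^2(E)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_E$. The boundary datum $g$ is regarded as a function on $U$, and the boundary condition means $u-g\in H^1_0(U)$.

We treat two cases at once. Each has its own data norm $\mathcal N$ and exponent $\sigma$.

* **Case I.** $U\subset B(0,1)$ satisfies Hardy's inequality $\|w/d_U\|\le C_H\|\nabla w\|$ for $w\in H^1_0(U)$, with $C_H\ge1$. Here $\mathcal N=\|f\|+\|\nabla g\|$, and $\sigma\in(0,1)$ denotes an exponent depending only on $\mu$ and $C_H$. Constants may depend on $C_H$.
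* **Case II.** $U$ is a $C^{1,1}$ domain. Here $\mathcal N=\|f\|+\|g\|_{H^2(U)}$ and $\sigma=1$. Constants may depend on $U$.

If $u,u'$ are solutions with the same data and with $\mu$-elliptic coefficients $b,b'$, the energy estimate gives
$$
\|\nabla u\|\le C\mathcal N,\qquad \|u-u'\|\le C\|b-b'\|_\infty\,\mathcal N\le C\mathcal N .\tag{3.1}
$$

### 3.1. One-step convergence rates

In this subsection $\varepsilon>0$ is a single number. Let $a(x,y)$ be continuous and $\mu$-elliptic on $U\times\mathbb T^d$, and $L$-Lipschitz in $x$, where $L\ge1$. Put $a^\varepsilon(x)=a(x,x/\varepsilon)$. By Corollary 2.3, $\widehat a$ is $CL$-Lipschitz.

**Lemma 3.1.** *Let $t\ge\varepsilon$, and let $v\in H^1(U)$ satisfy $-\operatorname{div}(\widehat a\nabla v)=G\in L^2(U)$. There are $K\in H^1_0(U)$, vanishing on $U_t$, and $\mathcal R\in L^2(U)$ such that*
$$
\int_U\big(a^\varepsilon\nabla(v+K)-\widehat a\nabla v\big)\cdot\nabla w=\int_U\mathcal R\cdot\nabla w\qquad\text{for all }w\in H^1(U).\tag{3.2}
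$$
*Moreover, $\|K\|\le C\varepsilon\|\nabla v\|$, and*
$$
\|\mathcal R\|\le C\big(\|\nabla v\|_{U_{3t}}+\varepsilon L\|\nabla v\|+\varepsilon\|G\|\big),\tag{3.3}
$$
$$
\|\mathcal R\|_{U\setminus U_{4t}}\le C\varepsilon\big(L\|\nabla v\|+\|\nabla^2v\|_{U\setminus U_{3t}}\big).\tag{3.4}
$$

*Proof.* Let $\chi(z,\cdot)$ be the mean-zero corrector of $a(z,\cdot)$, and put $P=I+\nabla_y\chi$. The matrix $q=aP-\widehat a$ has mean zero and is divergence free in $y$. Suppressing component indices, set
$$
\phi_{kij}=\Delta_y^{-1}(\partial_kq_{ij}-\partial_iq_{kj}),
$$
with derivatives taken in $y$. Then $\phi$ is skew in $(k,i)$, and $\operatorname{div}_y\phi=q$.

Apply the energy estimate to the equations for $\chi$ and $\phi$, and to their differences at two values of $z$. It shows that $z\mapsto\chi(z,\cdot)$ and $z\mapsto\phi(z,\cdot)$, with values in $H^1(\mathbb T^d)$, are bounded by $C$ and are $CL$-Lipschitz.

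For a function $W(z,y)$, periodic in $y$, define
$$
SW(x)=\frac1{|B(0,\varepsilon)|}\int_{B(x,\varepsilon)}W(z,x/\varepsilon)\,dz .
$$
For a measurable set $E$, write $E_+=E+B(0,\varepsilon)$. Then
$$
\|SW\|_E\le C\|W\|_{L^2(E_+\times\mathbb T^d)},\qquad \nabla(\varepsilon SW)=S(\nabla_yW)+\varepsilon S(\nabla_zW).\tag{3.5}
$$
The inequality follows from the Cauchy–Schwarz inequality, Fubini's theorem and periodicity. The identity is clear for smooth $W$, and extends to $H^1(\mathbb R^d\times\mathbb T^d)$ by density.

Choose a Lipschitz function $0\le\eta\le1$ with $\eta=0$ on $U_{2t}$, $\eta=1$ on $U\setminus U_{3t}$, and $|\nabla\eta|\le1/t$. Let $\xi=\eta\nabla v$, extended by zero. The interior $H^2$ estimate, obtained by testing the differentiated equation with $\eta^2\partial_kv$, gives
$$
\|\nabla\xi\|\le C\big(\|G\|+L\|\nabla v\|+t^{-1}\|\nabla v\|_{U_{3t}}\big).\tag{3.6}
$$

Put $K=\varepsilon S(\chi\xi)$. It vanishes on $U_t$, and (3.5) gives $\|K\|\le C\varepsilon\|\nabla v\|$. Also by (3.5),
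$$
\nabla(v+K)=(\nabla v-S\xi)+S(P\xi)+\varepsilon S\big(\nabla_z(\chi\xi)\big),
$$
$$
S(q\xi)=\operatorname{div}\big(\varepsilon S(\phi\xi)\big)-\varepsilon S\big(\operatorname{div}_z(\phi\xi)\big).
$$
Hence $a^\varepsilon\nabla(v+K)-\widehat a\nabla v=\operatorname{div}(\varepsilon S(\phi\xi))+\mathcal R$, where
$$
\begin{aligned}
\mathcal R={}&(a^\varepsilon-\widehat a)(\nabla v-S\xi)+\big[a^\varepsilon S(P\xi)-S(aP\xi)\big]+\big[S(\widehat a\xi)-\widehat aS\xi\big]\\
&+\varepsilon a^\varepsilon S\big(\nabla_z(\chi\xi)\big)-\varepsilon S\big(\operatorname{div}_z(\phi\xi)\big).
\end{aligned}
$$
The field $S(\phi\xi)$ is skew and has compact support in $U$. Its divergence is therefore orthogonal to all gradients, which proves (3.2).

The two square brackets are bounded pointwise by $C\varepsilon L\,S(|P\xi|+|\xi|)$. Also, $\|\xi-S\xi\|_E\le\varepsilon\|\nabla\xi\|_{E_+}$. Thus (3.5) and the bounds for $\chi$ and $\phi$ give, for $E\subset U$,
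$$
\|\mathcal R\|_E\le C\big(\|(1-\eta)\nabla v\|_E+\varepsilon L\|\xi\|_{E_+}+\varepsilon\|\nabla\xi\|_{E_+}\big).
$$
Taking $E=U$ and using (3.6), we obtain (3.3). If $E=U\setminus U_{4t}$, then $\eta=1$ on $E_+$, and (3.4) follows. ∎

In Case I, we control the boundary layer by a standard weighted energy argument in the style of Agmon.

**Lemma 3.2.** *In Case I, let $b$ be $\mu$-elliptic, and let $v\in H^1_0(U)$ solve $-\operatorname{div}(b\nabla v)=G$. Then $\|\nabla v\|_{U_t}\le Ct^\sigma\|G\|$ for all $t>0$.*

*Proof.* Let $\sigma=\mu^2/(8C_H)$ and $\zeta=(d_U+t)^{-\sigma}$. Then $|\nabla\zeta|\le\sigma\zeta/d_U$ and $\zeta d_U\le1$. Hardy's inequality for $\zeta v$ gives $\|\zeta v/d_U\|\le2C_H\|\zeta\nabla v\|$. Testing the equation with $\zeta^2v$, we find
$$
\mu\|\zeta\nabla v\|^2\le\big(2\sigma\mu^{-1}\|\zeta\nabla v\|+\|G\|\big)\|\zeta v/d_U\|\le\tfrac\mu2\|\zeta\nabla v\|^2+2C_H\|G\|\,\|\zeta\nabla v\| .
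$$
Hence $\|\zeta\nabla v\|\le C\|G\|$. Finally, $\zeta\ge(2t)^{-\sigma}$ on $U_t$. ∎

**Proposition 3.3.** *Let $u_\varepsilon$ and $u_0$ be the solutions with data $f,g$ and coefficients $a^\varepsilon$ and $\widehat a$. In both cases,*
$$
\|u_\varepsilon-u_0\|\le C(\varepsilon L)^\sigma\mathcal N .
$$

*Proof.* By (3.1), we may assume $\varepsilon L\le1$. Let $\|G\|=1$, and let $v\in H^1_0(U)$ solve $-\operatorname{div}(\widehat a^*\nabla v)=G$. Apply Lemma 3.1 to $a^*$ and $v$ with $t=\varepsilon$, and take $w=u_\varepsilon$ in (3.2). Testing the equation for $u_0$ with $v$, and the equation for $u_\varepsilon$ with $v+K$, we obtain
$$
\int_UG\cdot(u_\varepsilon-u_0)=\int_U\widehat a^*\nabla v\cdot\nabla u_\varepsilon-\int_Uf\cdot v=\int_Uf\cdot K-\int_U\mathcal R\cdot\nabla u_\varepsilon .
$$
Since $\|K\|\le C\varepsilon$, it remains to bound the last integral by $C(\varepsilon L)^\sigma\mathcal N$.

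In Case I, Lemma 3.2 and (3.3) give $\|\mathcal R\|\le C(\varepsilon^\sigma+\varepsilon L)$, which suffices.

In Case II we use two standard facts. The first is the global $H^2$ estimate, whose proof by difference quotients gives a constant linear in $L$:
$$
\|v\|_{H^2(U)}\le CL,\qquad \|u_0\|_{H^2(U)}\le CL\mathcal N .
$$
The second is the trace inequality $\|w\|_{U_t}^2\le Ct\|w\|\,\|w\|_{H^1(U)}$. Together they give
$$
\|\nabla v\|_{U_{12\varepsilon}}\le C(\varepsilon L)^{1/2},\qquad \|\nabla u_0\|_{U_{12\varepsilon}}\le C(\varepsilon L)^{1/2}\mathcal N .
$$
By (3.3) and (3.4), it follows that $\|\mathcal R\|\le C(\varepsilon L)^{1/2}$ and $\|\mathcal R\|_{U\setminus U_{4\varepsilon}}\le C\varepsilon L$.

Now apply Lemma 3.1 to $a$ and $u_0$ with $t=4\varepsilon$, obtaining $K'$ and $\mathcal R'$. Taking $w=u_0+K'-u_\varepsilon\in H^1_0(U)$ in (3.2) yields
$$
\|\nabla(u_0+K'-u_\varepsilon)\|\le C\|\mathcal R'\|\le C(\varepsilon L)^{1/2}\mathcal N .
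$$
Since $K'=0$ on $U_{4\varepsilon}$, we get $\|\nabla u_\varepsilon\|_{U_{4\varepsilon}}\le C(\varepsilon L)^{1/2}\mathcal N$. Therefore
$$
\Big|\int_U\mathcal R\cdot\nabla u_\varepsilon\Big|\le\|\mathcal R\|\,\|\nabla u_\varepsilon\|_{U_{4\varepsilon}}+\|\mathcal R\|_{U\setminus U_{4\varepsilon}}\|\nabla u_\varepsilon\|\le C\varepsilon L\mathcal N .\qquad∎
$$

### 3.2. Finitely many scales

**Proposition 3.4.** *Let $A(y_0,\dots,y_n)$ be $\mu$-elliptic and $M$-Lipschitz in each variable, where $M\ge1$. For $0\le k\le n$, let $u^k$ be the solution with data $f,g$ and coefficient $A^{(k)}(x,x/\varepsilon_1,\dots,x/\varepsilon_k)$. In both cases,*
$$
\|u^n-u^0\|\le CM\min\{1,n\mathcal E^\sigma\}\,\mathcal N .
$$

*Proof.* By (3.1), it suffices to prove the bound $CMn\mathcal E^\sigma\mathcal N$ when $\mathcal E\le1/2$. For $1\le k\le n$, the matrix
$$
a(x,y)=A^{(k)}(x,x/\varepsilon_1,\dots,x/\varepsilon_{k-1},y)
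$$
is $\mu^3$-elliptic by Lemma 2.1. By Corollary 2.3, it is Lipschitz in $x$ with constant $CM\sum_{j<k}\varepsilon_j^{-1}\le2CM/\varepsilon_{k-1}$. Its homogenized matrix is the coefficient of the equation for $u^{k-1}$. Proposition 3.3 with $\varepsilon=\varepsilon_k$ gives $\|u^k-u^{k-1}\|\le CMt_k^\sigma\mathcal N$. Now sum over $k$. ∎

### 3.3. Infinitely many scales

**Theorem 3.5.** *Assume (1.3), with $U$ in place of $\Omega$. In both cases,*
$$
\|u_\varepsilon-u_0\|\le C(1+[\delta]_0)\sum_{n\ge1}\delta_n\min\{1,n\mathcal E^\sigma\}\,\mathcal N .
$$

*Proof.* Let $e_n=u_{n,\varepsilon}-u_{n,0}$. Then $e_0=0$, and $e_n\to u_\varepsilon-u_0$ in $L^2(U)$ by (2.2) and (3.1). If $\delta_n=0$, then $e_n=e_{n-1}$.

If $\delta_n>0$, put $\kappa=\delta_n/\mu$ and $\mathcal A=[A_{n-1},A_n]_\kappa$. Its off-diagonal block is $\mu B_n/\delta_n$, so $\mathcal A$ is $(1+[\delta]_0)$-Lipschitz in each variable. By Lemma 2.2, $\mathcal A$ is $(\mu/2)$-elliptic and $\mathcal A^{(0)}=[\widehat A_{n-1},\widehat A_n]_\kappa$.

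By (2.1), the oscillating and homogenized solutions for $\mathcal A$, with right-hand side $(f,0)$ and boundary datum $(g,0)$, are
$$
\Big(u_{n-1,\varepsilon},\ \frac{u_{n,\varepsilon}-u_{n-1,\varepsilon}}\kappa\Big)\qquad\text{and}\qquad\Big(u_{n-1,0},\ \frac{u_{n,0}-u_{n-1,0}}\kappa\Big).
$$
Their second components differ by $(e_n-e_{n-1})/\kappa$. Proposition 3.4, applied to $\mathcal A$, therefore gives
$$
\|e_n-e_{n-1}\|\le C\delta_n(1+[\delta]_0)\min\{1,n\mathcal E^\sigma\}\,\mathcal N .
$$
Summing over $n$ completes the proof. ∎

*Proof of Theorem 1.2.* Extend $g$ to a function in $H^2(\Omega)$ with norm at most $C\|g\|_{H^{3/2}(\partial\Omega)}$, and apply Case II of Theorem 3.5. ∎

## 4. Interior and boundary Lipschitz estimates

We prove Theorems 1.4 and 1.5 together. For the former, take $\Omega=\mathbb R^d$, $L_0=0$ and $\gamma=1$. The coefficients will only be evaluated at $y_0\in D_R$. We may assume $\rho\le1$.

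Write $u=u_\varepsilon$, fix $x_0\in D_{R/2}$, and put $r_0=R/(8+8L_0)$. For $r\le r_0$, define
$$
D(r)=\Omega\cap B(x_0,r),\qquad \Delta(r)=\partial\Omega\cap B(x_0,r),\qquad \|w\|_r=\Big(r^{-d}\int_{D(r)}|w|^2\Big)^{1/2}.
$$
The set $\Delta(r)$ may be empty.

The rescaled set $U=(D(r)-x_0)/r$ falls under Case I, with $C_H=4+2L_0$. Indeed, Hardy's inequality holds with constant $2$ in a ball. It holds with constant $2+2L_0$ above the graph, by the one-dimensional inequality on vertical lines. The distance to the boundary of the intersection is the smaller of the two distances, so the constants can be added.

Let $\sigma=\sigma(\mu,L_0)$ be the resulting exponent in Theorem 3.5. In this section, constants may also depend on $p,\gamma,L_0,\rho$ and $[\delta]_0$.

### 4.1. Approximation

Put $T_j=\sum_{n\ge j}\delta_n$ and $Q_\ell=\sum_{n>\ell}n^\rho\delta_n$. For $\varepsilon_{\ell+1}<r\le\varepsilon_\ell$, define
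$$
\omega(r)=\sum_{j=0}^\ell T_j\frac r{\varepsilon_j}+Q_\ell\Big\{\Big(\frac{\varepsilon_{\ell+1}}r\Big)^{\rho\sigma}+\sup_{k\ge\ell+2}t_k^{\rho\sigma}\Big\}.
$$

**Lemma 4.1.** *For each $r\le r_0$, there are a constant matrix $b\in\mathcal M(\mu,\mu^{-3})$ and a function $w\in u+H^1_0(D(r))$ such that $-\operatorname{div}(b\nabla w)=f$ in $D(r)$ and*
$$
r^{-1}\|u-w\|_r\le C\omega(r)\big(\|\nabla u\|_r+r\|f\|_r\big).
$$

*Proof.* Let $\varepsilon_{\ell+1}<r\le\varepsilon_\ell$. In every $B_n$, freeze the variables $y_j$ with $j\le\ell$ at $x_0/\varepsilon_j$. By (1.3), this changes $A^\varepsilon$ on $D(r)$ by at most $\sum_{j\le\ell}T_j\,r/\varepsilon_j$.

In the variable $(x-x_0)/r$, the frozen coefficient again has the form considered in Section 1.2. Its scales are $\widetilde\varepsilon_n=\varepsilon_{\ell+n}/r$ for $n\ge1$. Its terms are the constant $\widetilde B_0=A_\ell(x_0,x_0/\varepsilon_1,\dots,x_0/\varepsilon_\ell)$ and
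$$
\widetilde B_n=B_{\ell+n}\Big(x_0,\frac{x_0}{\varepsilon_1},\dots,\frac{x_0}{\varepsilon_\ell},\ \frac{x_0}{\varepsilon_{\ell+1}}+y_1,\dots,\frac{x_0}{\varepsilon_{\ell+n}}+y_n\Big),\qquad n\ge1 .
$$
They satisfy (1.2), and they satisfy (1.3) with $\widetilde\delta_0=\delta_0+\dots+\delta_\ell$ and $\widetilde\delta_n=\delta_{\ell+n}$. None of them depends on $y_0$, so the homogenized matrix $b$ is constant.

The supremum of the new ratios is $\widetilde{\mathcal E}=\max\{\varepsilon_{\ell+1}/r,\ \sup_{k\ge\ell+2}t_k\}$. Since $\min\{1,s\}\le s^\rho$,
$$
\sum_{n\ge1}\widetilde\delta_n\min\{1,n\widetilde{\mathcal E}^{\sigma}\}\le Q_\ell\,\widetilde{\mathcal E}^{\rho\sigma}.
$$
Take $u/r$ as boundary datum in $U$, so that $\mathcal N=\|\nabla u\|_r+r\|f\|_r$. Estimate (3.1) controls the error due to freezing, and Theorem 3.5 controls the error due to homogenization. Scaling back proves the lemma. ∎

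**Lemma 4.2.** *Let $\Gamma=\sup_{k>i\ge1}t_k^{\rho\sigma}\log(1/t_i)$. If $0<s_{i+1}\le s_i/2$ for all $i\ge0$ and $s_0\le1$, then*
$$
\sum_{i\ge0}\omega(s_i)\le C(1+\Gamma)\big([\delta]_0+[\delta]_{1+\rho}\big).
$$

*Proof.* Since $\sum_{s_i\le\varepsilon_j}s_i/\varepsilon_j\le2$, the first term of $\omega$ contributes at most $2\sum_jT_j=2([\delta]_0+[\delta]_1)$.

The interval $(\varepsilon_{\ell+1},\varepsilon_\ell]$ contains at most $1+\log_2(1/t_{\ell+1})$ of the radii $s_i$. Over these radii, the expression in braces sums to at most $(1-2^{-\rho\sigma})^{-1}+1+2\Gamma$. Finally, $\sum_{\ell\ge0}Q_\ell=[\delta]_{1+\rho}$. ∎

### 4.2. Iteration across all scales

Put $\lambda=\min\{\gamma,1-d/p\}$ and $F(r)=r^{1-d/p}\|f\|_{L^p(D(r))}$. Then $r\|f\|_r\le CF(r)$, and $F(\theta r)\le\theta^\lambda F(r)$ for $\theta\le1$.

We use the classical Schauder estimate for constant coefficients (see [GM12, Chapter 5]), in the following form. Let $b\in\mathcal M(\mu,\mu^{-3})$ be constant, and let $z\in H^1(D(r))$ vanish on $\Delta(r)$ and solve $-\operatorname{div}(b\nabla z)=f+\operatorname{div}G$. Then
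$$
\|\nabla z\|_{L^\infty(D(r/2))}+r^\lambda[\nabla z]_{C^{0,\lambda}(D(r/2))}\le C\big(r^{-1}\|z\|_r+F(r)+r^\lambda[G]_{C^{0,\lambda}(D(r))}\big).\tag{4.1}
$$
For an arbitrary center $x_0$, this follows from the interior and boundary estimates by a covering argument.

Call $v\in C^{1,\lambda}(\overline{D(r)})$ *admissible at radius $r$* if $v=u$ on $\Delta(r)$. For such $v$, set
$$
H(r,v)=r^{-1}\|u-v\|_r+r^\lambda[\nabla v]_{C^{0,\lambda}(D(r))}+F(r),\qquad h(r,v)=\|\nabla v\|_{L^\infty(D(r))}.
$$
Caccioppoli's inequality for $u-v$ gives
$$
\|\nabla u\|_{r/2}\le C\big(H(r,v)+h(r,v)\big).\tag{4.2}
$$

**Lemma 4.3.** *There are $\theta\in(0,1/4)$ and $C_1\ge1$ with the following property. Let $v$ be admissible at radius $r\le r_0$, and write $H=H(r,v)$ and $h=h(r,v)$. Then there is $w$, admissible at radius $\theta r$, such that*
$$
\begin{aligned}
H(\theta r,w)&\le\tfrac12H+C_1\omega(r/2)(H+h),\\
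h(\theta r,w)&\le h+C_1H+C_1\omega(r/2)(H+h).
\end{aligned}
$$

*Proof.* Take $b$ and $w$ from Lemma 4.1 at radius $r/2$, and put $X=\omega(r/2)(H+h)$. By (4.2), $r^{-1}\|u-w\|_{r/2}\le CX$.

The function $w-v$ vanishes on $\Delta(r/2)$ and solves $-\operatorname{div}(b\nabla(w-v))=f+\operatorname{div}(b\nabla v)$. Hence (4.1) gives
$$
\|\nabla(w-v)\|_{L^\infty(D(r/4))}+r^\lambda[\nabla(w-v)]_{C^{0,\lambda}(D(r/4))}\le C(H+X).
$$
Thus, for every $\theta<1/4$, the function $w$ is admissible at radius $\theta r$, and
$$
H(\theta r,w)\le C\theta^{-1-d/2}X+C\theta^\lambda(H+X),\qquad h(\theta r,w)\le h+C(H+X).
$$
It remains to choose $\theta$ so that $C\theta^\lambda\le1/2$. ∎

*Proof of Theorems 1.4 and 1.5.* Let $\mathcal D$ denote the expression in braces in (1.5), including the boundary term in the case of Theorem 1.5. We first choose $v_0$, admissible at radius $r_0$, with
$$
H(r_0,v_0)+h(r_0,v_0)\le C\mathcal D .
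$$
If $\Delta(r_0)$ is empty, let $v_0$ be the mean of $u$ over $D(r_0)$, and use Poincaré's inequality.

Otherwise, let $v_0(x)=g(x',\psi(x'))$. By the choice of $r_0$, the graph of $\psi$ over $\{|x'-x_0'|\le r_0\}$ lies in $\Delta_R$, so $v_0$ is well defined, and
$$
\|\nabla v_0\|_\infty+r_0^\lambda[\nabla v_0]_{C^{0,\lambda}}\le CR^{-1}\|g\|_{C^{1,\gamma}(\Delta_R)} .
$$
Integration along vertical segments gives $\|u-v_0\|_{L^2(D(r_0))}\le CR\|\nabla u\|_{L^2(D_R)}$, so $v_0$ has the required bound.

Put $r_i=\theta^ir_0$, and apply Lemma 4.3 repeatedly to obtain $v_i$ admissible at radius $r_i$. Set
$$
\Phi_i=h(r_i,v_i)+2C_1H(r_i,v_i).
$$
The two inequalities of Lemma 4.3 combine to give
$$
\Phi_{i+1}\le\big(1+3C_1^2\,\omega(r_i/2)\big)\Phi_i .
$$
By (4.2) and Lemma 4.2, for every $i$,
$$
\|\nabla u\|_{r_i/2}\le C\Phi_i\le C\exp\Big\{C(1+\Gamma)\big([\delta]_0+[\delta]_{1+\rho}\big)\Big\}\,\mathcal D .
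$$
Letting $i\to\infty$ bounds $|\nabla u(x_0)|$ at every Lebesgue point $x_0\in D_{R/2}$.

It remains to estimate $\Gamma$. Condition (1.4) gives $t_k\le t_i^{1/N}$ for $k>i$. In particular, $t_i\le\varepsilon_1^{1/N}$ for all $i$. Hence
$$
\Gamma\le\sup\big\{t^{\rho\sigma/N}\log(1/t):0<t\le\varepsilon_1^{1/N}\big\}.
$$
This supremum is always at most $N/(\rho\sigma)$. It is at most $1$ when $\varepsilon_1\le\nu$, for a suitable $\nu=\nu(\rho,\sigma,N)>0$. Both assertions about the constant follow. ∎
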